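# A short proof that the ultrafilter number can be small at every singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Jirattikansakul proved it consistent that, below the least inaccessible cardinal, GCH holds at every regular cardinal while $\mathfrak u_\lambda=\lambda^+<2^\lambda=\lambda^{++}$ at every singular $\lambda$. We give a short, self-contained proof. The small ultrafilter bases are read directly off the generic filter, and the Prikry property is proved in one pass through the levels of the forcing. Their theorem is obtained without assuming square sequences or GCH in the ground model.

## 1. Introduction

The ultrafilter number $\mathfrak u_\lambda$ is the least size of a base of a uniform ultrafilter on $\lambda$. Bases may be understood literally or modulo bounded sets; our results hold in both senses. One always has $\mathfrak u_\lambda>\lambda$: given $\lambda$ sets of size $\lambda$, a recursion of length $\lambda$ produces a set that splits each of them into two pieces of size $\lambda$.

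Garti and Shelah [6] proved that $\mathfrak u_\lambda<2^\lambda$ is consistent for a singular strong limit $\lambda$. Garti, Gitik and Shelah [5] obtained this at $\aleph_\omega$. The inequality does not follow from the failure of SCH: Wu [12], using a model of Gitik, showed that $\mathfrak u_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$ is consistent with $\aleph_\omega$ being a strong limit. Cummings [3] built a model in which GCH holds at successor cardinals and fails at limit cardinals. Benhamou and Jirattikansakul [1] obtained a small ultrafilter number at $\aleph_{\omega_1}$ and, in their main theorem, at all singular cardinals below the least inaccessible. To our knowledge theirs is the only previous proof. We prove both of their results together.

Fix a limit ordinal $\Delta$ and an increasing sequence of cardinals $\langle\kappa_i:i<\Delta\rangle$ with supremum $\kappa$. Put $\lambda_0=\omega$ and $\lambda_i=\sup_{k<i}\kappa_k$ for $0<i\le\Delta$.

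**Theorem.** *Assume that $\lambda_\delta$ is singular for every limit $\delta<\Delta$, and that either*

- (I) *$\kappa=\Delta$ is inaccessible and $\rho=\kappa$; or*
- (II) *$\kappa$ is singular, GCH holds, and $\rho=\kappa^{++}$.*

*Suppose there are elementary embeddings $j_i:V\to M_i$, for $i<\Delta$, such that*
$$\operatorname{crit}(j_i)=\kappa_i,\qquad j_i(\kappa_i)>\rho,\qquad {}^{\kappa_i}M_i\subseteq M_i,\qquad j_k\restriction V_{\kappa_k+1}\in M_i\ \text{ for }k<i.\tag{H}$$
*Then there is a generic extension, with no new reals, in which $\kappa=\aleph_\Delta$ and:*

1. *$2^\lambda=\lambda^+$ for every infinite regular $\lambda<\kappa$;*
2. *every singular $\lambda\le\kappa$ is a strong limit, with $\mathfrak u_\lambda=\lambda^+$ and $2^\lambda=\lambda^{++}$;*
3. *in case* (I), *$\kappa$ is the least inaccessible cardinal.*

The Mitchell increasing sequences of $(\kappa_i,\kappa^{++})$-extenders used in [1] satisfy (H), because $M_i$ computes $j_k\restriction V_{\kappa_k+1}$ from the $k$th extender and $V_{\kappa_i}$. The singularity assumption is also made in [1]. It can be arranged by stopping at the first limit $\delta$ with $\lambda_\delta$ regular. So case (I) gives the main theorem of [1], for the same $\kappa$ and without the GCH and square hypotheses used there. Case (II) with $\Delta=\omega_1$ gives their theorem on $\aleph_{\omega_1}$, again without square.

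### What is new

The contribution is the proof, which is simpler in three ways.

**The ultrafilters.** In [1] one builds "nice systems" from generic ultrapowers and captures sequences of dense sets in the ground model. One then constructs a generalized scale of length $\lambda^+$ along a square sequence and converts it into an ultrafilter. We replace all of this by one change to the forcing. Where a condition would promise a single Lévy collapse condition, it carries a sunflower with that condition as its root. Only the root is ever imposed on the collapse. The petals that happen to lie in the generic collapse give the ultrafilter bases.

**The Prikry property.** In [1] a strong Prikry property is proved with fat trees. This takes $\omega$ rounds of length $\kappa$, and each step builds a generic condition over an elementary submodel. We use smaller supports, and we separate the coordinates that a measure sees from those on which it writes. One round then suffices, with no trees or submodels.

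**Cardinal arithmetic.** In [1] this is referred to [10]. Here it is proved in full. The preservation of $\lambda^+$ for singular $\lambda$ needs no separate argument, because it follows from $\mathfrak u_\lambda>\lambda$.

We use only textbook facts about forcing and elementary embeddings, but several ideas are borrowed. The forcing is a variant of Gitik's overlapping extender forcing [8]. Jirattikansakul [10] combined that forcing with collapses, and Ben-Neria and Zhang [2] used it at inaccessible length. Small supports go back to Gitik and Magidor [9], and the generators $(j\restriction a)^{-1}$ to Merimovich [11]. Lemma 5 is our version of the integration lemma of [10]. Lemma 6 is modelled on the usual argument for Magidor iterations [7]. The sets $Y(z)$ of Section 5 are an explicit form of the closed dense family of Galvin, Jech and Magidor [4]; such families were applied to $\mathfrak u_\lambda$ in [5].

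**Conventions.** We write $q\le p$ when $q$ is stronger. The poset $\operatorname{Col}(\theta,{<}\gamma)$ consists of the partial functions $c$ on $\gamma\times\theta$ of size ${<}\theta$ with $c(\alpha,\xi)<\alpha$. Note that $i\le\lambda_i<\kappa_i=\lambda_{i+1}$ for $i<\Delta$.

## 2. Systems of measures

We first extract what we need from the embeddings. Call an infinite cardinal $\gamma$ *$i$-good* if $\gamma^{<\gamma}=\gamma$ and $|\alpha|^{\lambda_i}<\gamma$ for all $\alpha<\gamma$. Such a $\gamma$ is regular, and $2^{\lambda_i}<\gamma=\gamma^{\lambda_i}$.

A *system* $e$ of length $\delta\le\Delta$ consists of a cardinal $\rho_e$, its *height*, and ultrafilters $E_i^e(a)$ for $i<\delta$ and $a\in[\rho_e]^{\le\lambda_i}$. The requirements are defined by recursion on $\delta$, using the following notions for $i<\delta$.

- $S_i\subseteq V_{\kappa_i}$ is the set of systems of length $i$ whose height is $i$-good and less than $\kappa_i$.
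- An *$i$-map* on a set $a$ of at most $\lambda_i$ ordinals is a strictly increasing function $\mu:a\to\rho_d$, labelled with a *target* $d=d_\mu\in S_i$. Restricting or precomposing a map does not change its target.
- An $i$-map $\mu$ on $a\subseteq\rho_e$ is *faithful* (for $e$) if it preserves the lower measures. That is, for all $k<i$ and $a'\in[a]^{\le\lambda_k}$, the bijection $\nu\mapsto\nu\circ\mu^{-1}$ carries $E_k^e(a')$ onto $E_k^{d_\mu}(\mu[a'])$.

We require that $E_i^e(a)$ be a $\kappa_i$-complete ultrafilter on the set of $i$-maps on $a$, and that:

**(S1)** If $a\subseteq a'$, then restriction projects $E_i^e(a')$ to $E_i^e(a)$.

**(S2)** If $F(\mu)<\rho_{d_\mu}$ for almost all $i$-maps $\mu$ on $a$, then there is $\alpha<\rho_e$ such that $F(\mu\restriction a)=\mu(\alpha)$ for almost all $i$-maps $\mu$ on $a\cup\{\alpha\}$.

**(S3)** Almost all $i$-maps on $a$ are faithful.

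We write $e\restriction i$ for the system with the same height and only the measures of index below $i$. On a fixed domain there are at most $\kappa_i$ many $i$-maps, and at most $\rho_d$ of them have target $d$.

**Lemma 1.** *There is a system of length $\Delta$ and height $\rho$.*

*Proof.* Suppose $e\restriction i$ has been constructed. For $a\in[\rho]^{\le\lambda_i}$, let $\mu_a$ be the function $(j_i\restriction a)^{-1}$, labelled with the target $e\restriction i$. Its domain is $j_i[a]=j_i(a)$. Define
$$A\in E_i^e(a)\iff\mu_a\in j_i(A).$$

We must check that $e\restriction i\in j_i(S_i)$. Let $k<i$ and $a'\in[\rho]^{\le\lambda_k}$, and let $\pi$ be the increasing enumeration of $a'$. By the definition at stage $k$, we have $A\in E_k^e(a')$ exactly when $\pi$, labelled with $e\restriction k$, belongs to
$$j_k(\{\nu\circ\pi:\nu\in A\}).$$
The set in braces is a subset of $V_{\kappa_k}$. Hence $e\restriction i$ is computed recursively from $\rho$ and $\langle j_k\restriction V_{\kappa_k+1}:k<i\rangle$. By (H), $M_i$ contains this sequence and all the relevant sets $a'$ and $A$. So $M_i$ contains $e\restriction i$ and sees that it is a system. In both cases of the Theorem, $\rho$ is $i$-good in $M_i$, and $\rho<j_i(\kappa_i)$. Thus $e\restriction i\in j_i(S_i)$.

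It follows that the $E_i^e(a)$ are $\kappa_i$-complete ultrafilters satisfying (S1). For (S2), take $\alpha=j_i(F)(\mu_a)$. For (S3), note that $j_i$ acts pointwise on $\mathcal P(a)$, on each $E_k^e(a')$ with $k<i$, and on each member of $E_k^e(a')$, since these sets have size ${<}\kappa_i$. Moreover $j_i(\nu)\circ\mu_a^{-1}=\nu$ for every $k$-map $\nu$ on a subset of $a$. So $\mu_a$ is faithful for $j_i(e\restriction i)$. ∎

## 3. The forcing

Here is the plan. At each level $i$ the generic chooses a system $d_i\in S_i$, of height $\rho_i$, and everything up to level $i$ is moved into $d_i$. Two collapses then leave exactly the cardinals
$$\lambda_i<\lambda_i^+<\rho_i<\rho_i^+<\kappa_i$$
in $[\lambda_i,\kappa_i]$. At a limit level $i$, the maps used at lower levels give $\rho_i$ subsets of $\lambda_i$.

### Sunflowers

Fix a normal measure $U_i$ on each $\kappa_i$. For $d\in S_i$ let
$$\mathbb C_d=\operatorname{Col}(\rho_d^+,{<}\kappa_i).$$
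For $h\in\mathbb C_d$, write $h\restriction\alpha$ for its restriction to $\alpha\times\rho_d^+$.

A *sunflower* in $\mathbb C_d$ is a function $z$ from a set in $U_i$ into $\mathbb C_d$ such that $z(\alpha)\restriction\alpha$ does not depend on $\alpha$. This common value is $\operatorname{root}(z)$. Put $z'\le z$ if $\operatorname{dom}z'\subseteq\operatorname{dom}z$ and $z'(\alpha)\le z(\alpha)$ for all $\alpha\in\operatorname{dom}z'$. We use three facts.

**(Z1)** A decreasing sequence of at most $\rho_d$ sunflowers has a greatest lower bound. Intersect the domains and take pointwise unions.

**(Z2)** Every $h\le\operatorname{root}(z)$ is the root of some $z'\le z$. Take $z'(\alpha)=z(\alpha)\cup h$ for large $\alpha$.

**(Z3)** Every function from a set in $U_i$ into $\mathbb C_d$ restricts to a sunflower. This follows from normality, since $z(\alpha)\restriction\alpha\in V_\alpha$ for inaccessible $\alpha>\rho_d$.

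### Blocks

Let $e$ be a system of length $\delta$, and let $m\le\delta$. A *block over $e$* with levels $[m,\delta]$ consists of $e$ and the following data. At each level $k\in[m,\delta]$ it has:

- a set $a_k\in[\rho_e]^{\le\lambda_k}$, these sets being $\subseteq$-increasing in $k$;
- a condition $c_k\in\operatorname{Col}(\lambda_k^+,{<}\rho_e)$ that is a partial function from $a_k\times\lambda_k^+$ to $a_k$;
- a partial function $f_k$ from $a_k$ to $\lambda_k$.

At each level $k\in[m,\delta)$ it also has:

- a set $A_k\in E_k^e(a_k)$ of faithful maps;
- a set $b_k\subseteq a_k\setminus\operatorname{dom}f_{k+1}$;
- a function $H_k$ assigning to each $d\in S_k$ a sunflower in $\mathbb C_d$.

Think of $b_k$ as the entries of $f_{k+1}$ that are left blank, to be filled in by a map from $A_k$. The *support* of the block is $a_\delta$. Whenever we enlarge some $a_k$, we tacitly enlarge the later ones in its block. We then replace each affected $A_l$ by the set of faithful maps on the new domain that restrict into it.

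If $\pi$ is a strictly increasing function defined on the support of a block $r$, then $r^\pi$ is obtained by renaming the support through $\pi$. Explicitly, $a_k,b_k,f_k,A_k$ become
$$\pi[a_k],\qquad\pi[b_k],\qquad f_k\circ\pi^{-1},\qquad\{\nu\circ\pi^{-1}:\nu\in A_k\}.$$
Each entry $c_k(\alpha,\xi)=\beta$ becomes $c_k(\pi(\alpha),\xi)=\pi(\beta)$, and $H_k$ is unchanged.

If $\mu$ is a faithful $i$-map on $a$, then $r\mapsto r^\mu$ is a bijection from the blocks over $e\restriction i$ with support inside $a$ onto the blocks over $d_\mu$ with support inside $\mu[a]$. Indeed $\mu$ preserves the lower measures, and therefore also the faithfulness of lower maps.

### Conditions

A condition in $\mathbb P(e,m)$ is a finite sequence
$$p=\langle r_0,h_0,\dots,r_{n-1},h_{n-1},r_n\rangle.$$
The $r_l$ are blocks whose levels partition $[m,\delta]$ into consecutive intervals, and $r_n$ is over $e$. For $l<n$, the block $r_l$ is over some $d\in S_i$, where $i$ is its last level, and $h_l\in\mathbb C_d$. We call such an $i$ a *cut* of $p$ and count $h_l$ as part of level $i$. The other levels in $[m,\delta)$ are *uncut*. We write $a_k^p,A_k^p,\dots$ for the components of $p$, and $\mathbb P(e)$ for $\mathbb P(e,0)$. "Almost all $\mu\in A_k^p$" refers to the system of the block containing $k$.

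The *pattern* of $p$ is obtained by renaming its last block through the transitive collapse of that block's support, and forgetting $e$. A pattern has hereditary size at most $\lambda_\delta$. So there are at most $2^{\lambda_\delta}$ patterns, even as $e$ varies over all systems of length $\delta$. Given $e$, a condition is determined by its pattern and the support of its last block.

**Direct extension.** Put $q\le^*p$ if the cuts and systems are the same, all the $a_k,b_k,c_k,f_k,h_l$ grow, every sunflower $H_k(d)$ is strengthened, and $\mu\restriction a_k^p\in A_k^p$ for all $\mu\in A_k^q$.

**Cutting.** Let $i$ be uncut in $p$, let $r$ be the block containing $i$, and let $\mu\in A_i$. Let $r\restriction i$ be the block formed by the levels ${\le}\,i$ of $r$, without $A_i,b_i,H_i$. The condition $p+\mu$ is obtained by replacing $r$ with
$$(r\restriction i)^\mu,\qquad\operatorname{root}(H_i(d_\mu)),\qquad r^+.$$
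Here $r^+$ consists of the levels of $r$ above $i$, with $f_{i+1}$ extended by $\mu\restriction b_i$.

The order $\le$ is generated by direct extensions and cuttings.

**Lemma 2.**

(a) *$q\le p$ if and only if $q\le^*p+\nu_1+\dots+\nu_n$ for some $n\ge0$, uncut levels $k_1<\dots<k_n$, and $\nu_l\in A^p_{k_l}$.*

(b) *If $i$ is uncut in $p$, then $\{p+\mu:\mu\in A_i^p\}$ is predense below $p$.*

(c) *Below a condition with a cut at $i$, whose block ending at $i$ is over $d$, the forcing is the corresponding cone of $\mathbb P(d,m)\times\mathbb C_d\times\mathbb P(e,i+1)$.*

(d) *A $\le^*$-decreasing sequence along which each level $k$ takes at most $\lambda_k$ values has a $\le^*$-greatest lower bound, computed level by level. In particular, $\le^*$ is $\lambda_m^+$-closed on $\mathbb P(e,m)$.*

*Proof.* If $q\le^*p$ and $\mu\in A_i^q$, then
$$q+\mu\le^*p+(\mu\restriction a_i^p).\tag{1}$$
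Cuttings in different blocks commute. If $k<i$ are uncut levels of the same block, $\nu\in A_k^p$ and $\mu\in A_i^p$, then
$$(p+\nu)+\mu=(p+\mu)+(\nu\circ\mu^{-1}).$$
Indeed, on both sides the levels of the block up to $k$ are renamed by $\nu$. The levels in $(k,i]$, with $\nu\restriction b_k$ added to $f_{k+1}$, are renamed by $\mu$. Also, every member of $A_k^{p+\mu}$ has the form $\nu\circ\mu^{-1}$.

So direct extensions can be postponed to the end, and cuts can be made in any order. This gives (a). For (b), extend a given $q\le p$ so that $i$ is a cut, and make that cut first. Part (c) holds because both kinds of extension act on the three factors separately.

For (d), take unions of the growing components and use (Z1). For $A_k$, take the faithful maps on the new domain that restrict into all the earlier sets. This set has measure one by (S1), (S3) and $\kappa_k$-completeness. ∎

**Lemma 3.** *Let $d$ be a system of length $\delta$ whose height is $\delta$-good.*

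(a) *$\mathbb P(d)$ has size at most $\rho_d$ and is $\rho_d$-c.c.*

(b) *It adds a surjection from $(\lambda_\delta^+)^V$ onto each nonzero $\alpha<\rho_d$.*

(c) *If $\delta$ is a limit ordinal, it adds $\rho_d$ distinct partial functions from $\delta$ to $\lambda_\delta$.*

*Proof.* (a) There are at most $2^{\lambda_\delta}<\rho_d$ patterns and $\rho_d$ supports. By the $\Delta$-system lemma, any $\rho_d$ conditions include two with the same pattern whose last supports meet in a common initial segment. The order isomorphism between these supports fixes their intersection and carries one last block to the other. So the unions of the corresponding $c_k$ and $f_k$ are functions, and the union of the $b_k$ avoids the domain of the union of the $f_{k+1}$. Take these unions and the unions of the $a_k$, and combine the $A_k$ as in Lemma 2(d). This gives a common extension.

(b) Cutting does not change $c_\delta$, and $c_\delta$ can be strengthened at will after enlarging $a_\delta$. Now use density.

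(c) For a block $r$ with levels $[m,m']$, let $t^r$ be the restriction of $f_m$ to those $\alpha$ that lie in $b_k$ for all $k\in[m,m')$. Direct extension can only enlarge $t^r$. If $\mu$ cuts $r$ into a lower block $r^-$ and an upper block $r^+$, and $t^r(\alpha)=\beta$, then
$$t^{r^+}(\alpha)=\mu(\alpha),\qquad t^{r^-}(\mu(\alpha))=\beta.$$
For a cut $i$ of $p$, let $t_i^p$ be the composition of the $t^r$ over the blocks above $i$, with the last block applied first. We have just seen that $t_i^p$ grows as $p$ is extended. So the union of the $t_i^p$ over a generic filter is a partial function $t_i$ from $\rho_d$ to $\kappa_i$.

Call $\alpha$ *free in $p$* if it belongs to every $b_k$ of the last block. This persists under extension, and any $\alpha$ outside the support of that block can be made free. By density and (a), $\rho_d$ many ordinals are free in some member of the generic filter.

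Let $\alpha\ne\alpha'$ both be free in such a member $p$, and let $i<\delta$ be a level of its last block. Some $p+\mu$ with $\mu\in A_i^p$ is in the generic filter, so
$$t_i(\alpha)=\mu(\alpha)\ne\mu(\alpha')=t_i(\alpha').$$
Hence the partial functions $i\mapsto t_i(\alpha)$, for these free $\alpha$, are distinct. ∎

## 4. The Prikry property

Work in $\mathbb P(e,m)$, where $e$ is any system, of length $\delta$. For uncut $i$ and $\mu\in A_i^p$, use Lemma 2(c) to write
$$p+\mu=(x_\mu^p,h_\mu^p,y_\mu^p).$$
Write $q\le_i p$ if $q\le^*p$ and the two differ only in $A_i$, in $H_i$, and at levels above $i$.

A *fusion* is a sequence $\langle p_i:m\le i\le\delta\rangle$ in which $p_{i+1}\le_i p_i$ for uncut $i$, $p_{i+1}=p_i$ for cuts $i$, and greatest lower bounds are taken at limits. These bounds always exist by Lemma 2(d), because level $k$ is constant from $p_{k+1}$ on and $|k+2|\le\lambda_k$.

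The next two lemmas turn strengthenings of the conditions $p+\mu$ into a strengthening of $p$. The first treats the sunflowers and the upper parts, and the second treats the lower parts.

**Lemma 4.** *Let $i$ be uncut in $p$. For each $\mu\in A_i^p$, let $O_\mu$ be a set of pairs $(z,y)$ that is dense and open below $(H_i^p(d_\mu),y_\mu^p)$, where the second coordinate is ordered by $\le^*$. Then there is $q\le_i p$ such that $A_i^q=A_i^p$ and $(H_i^q(d_\mu),y_\mu^q)\in O_\mu$ for all $\mu\in A_i^p$.*

*Proof.* Go through $A_i^p$ in at most $\kappa_i$ steps. At step $\mu$, choose $(z,y)\in O_\mu$ below the current pair. Replace $H_i(d_\mu)$ by $z$. Replace the levels above $i$ by those of $y$, deleting $\mu\restriction b_i$ from $f_{i+1}$. This is a $\le_i$-extension whose pair at $\mu$ is $(z,y)$.

Lower bounds exist at limit steps and at the end. The levels above $i$ are $\kappa_i^+$-closed, and each $H_i(d)$ is replaced at most $\rho_d$ times, so (Z1) applies. ∎

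**Lemma 5.** *Let $i$ be uncut in $p$, and let $x'_\mu\le^*x_\mu^p$ be given for almost all $\mu\in A_i^p$. Then there is $q\le^*p$ such that for every $\mu\in A_i^q$, writing $\bar\mu=\mu\restriction a_i^p$,*
$$q+\mu\le^*(x'_{\bar\mu},h^p_{\bar\mu},y^p_{\bar\mu}).$$

*Proof.* Let $r$ be the block of $p$ containing $i$, and put $a=a_i^p$. Let $r_\mu\le^*(r\restriction i)^\mu$ be the last block of $x'_\mu$. Since $2^{\lambda_i}<\kappa_i$, the pattern of $x'_\mu$ is constant on a set $B$ of measure one. In particular, on $B$ the part of $x'_\mu$ before $r_\mu$ is constant, and so is the order type $\tau<\lambda_i^+$ of the support of $r_\mu$.

For $\xi<\tau$, apply (S2) to the function sending $\mu$ to the $\xi$th element of that support, obtaining an ordinal $\alpha_\xi$. Let $a'=\{\alpha_\xi:\xi<\tau\}$. By (S1), (S3) and completeness, the following set of $i$-maps on $a\cup a'$ has measure one:
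$$A'=\{\mu:\mu\text{ is faithful},\ \bar\mu\in B,\text{ and }r_{\bar\mu}\text{ has support }\mu[a']\}.$$
The support of $r_{\bar\mu}$ includes $\mu[a]$, so $a\subseteq a'$.

For $\mu\in A'$, renaming $r_{\bar\mu}$ through $\mu^{-1}$ gives a block $r'\le^*r\restriction i$ with support $a'$. Its pattern is fixed, so $r'$ does not depend on $\mu$.

Form $q$ from $p$ by substituting the constant part below $r$, replacing $r\restriction i$ by $r'$, and setting $A_i^q=A'$. Keep $b_i$ and $H_i$, and above $i$ only enlarge the $a_k$ as required. Then $q+\mu$ has lower part $x'_{\bar\mu}$ and middle part $h^p_{\bar\mu}$, and its upper part directly extends $y^p_{\bar\mu}$. ∎

The set $a'$ may meet $\operatorname{dom}f_{i+1}$. This is why $b_i$ is kept separate from $a_i$.

Call an open set $D$ of conditions *inductive* if $p\in D$ whenever there is an uncut $i$ such that $p+\mu\in D$ for all $\mu\in A_i^p$.

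**Lemma 6.** *If $D$ is inductive, then every condition has a direct extension that either lies in $D$ or has no extension in $D$.*

*Proof.* Call a condition *bad* if it has no direct extension in $D$. Direct extensions of bad conditions are bad.

*Claim. If $p$ is bad and $i$ is uncut, there is $q\le_i p$ such that $q+\mu$ is bad for every $\mu\in A_i^q$.*

Let $O_\mu$ consist of the pairs $(z,y)$ such that either

- $(x,\operatorname{root}(z),y)\in D$ for some $x\le^*x_\mu^p$, or
- $(x_\mu^p,\operatorname{root}(z),y)$ is bad.

This set is open, and it is dense by (Z2). Take $q$ from Lemma 4. Suppose the first alternative holds for almost all $\mu$. Lemma 5 then gives $q'\le^*q$ with $q'+\mu\in D$ for all $\mu\in A_i^{q'}$. So $q'\in D$, although $p$ is bad. Hence the second alternative holds for almost all $\mu$, and shrinking $A_i^q$ proves the Claim.

Now let $p$ be bad. We build a fusion from $p_m=p$ such that $p_i+\vec\nu$ is bad for every finite sequence $\vec\nu$ of maps taken from the sets $A_k^{p_i}$ at increasing uncut levels $k<i$. By (1), this property of $p_i$ passes to direct extensions. Since $\vec\nu$ is finite, it holds at limit stages.

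At an uncut level $i$ there are at most $\lambda_i$ such sequences $\vec\nu$. Cutting below $i$ does not touch $A_i$, $H_i$, or the levels above $i$. So the $\le_i$-extensions of $q+\vec\nu$ are exactly the conditions $q'+\vec\nu$ with $q'\le_i q$. We can therefore apply the Claim for each $\vec\nu$ in turn, using Lemma 2(d) at limits, to obtain $p_{i+1}$.

In the end every $p_\delta+\vec\nu$ is bad. By Lemma 2(a), $p_\delta$ has no extension in $D$. ∎

From now on, $e$ is the system of Lemma 1.

**Corollary 7.**

(a) *In each $\mathbb P(e,m)$, every statement can be decided by a direct extension of any given condition. In particular, $\mathbb P(e)$ adds no reals.*

(b) *Let $(x,h,y)\in\mathbb P(d)\times\mathbb C_d\times\mathbb P(e,i+1)$, where $d\in S_i$, and let $\dot X$ be a $\mathbb P(e)$-name. There are $y'\le^*y$ and a $\mathbb P(d)\times\mathbb C_d$-name $\sigma$ such that $(x,h,y')\Vdash\dot X\cap\kappa_i=\sigma$.*

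(c) *In case* (I), *$\mathbb P(e)$ preserves the regularity of $\kappa$.*

*Proof.* (a) The set of conditions forcing a given statement is inductive by Lemma 2(b). Apply Lemma 6. For the second assertion, use also Lemma 2(d).

(b) Regard $\mathbb P(e,i+1)$ as forced first. Consider its statements "$s$ forces $\alpha\in\dot X$", for $s\le(x,h)$ and $\alpha<\kappa_i$. There are $\kappa_i$ of them, so by (a) and $\kappa_i^+$-closure some $y'\le^*y$ decides them all. Let $\sigma$ consist of the pairs $(\check\alpha,s)$ for which the decision is positive.

(c) Let $\dot\xi$ be a $\mathbb P(e,i+1)$-name for an ordinal below $\kappa$. The conditions that force $\dot\xi<\check\beta$ for some $\beta<\kappa$ form a dense open set. It is inductive by Lemma 2(b), since $|A_k|<\kappa$ and $\kappa$ is regular. So every condition has a direct extension in it. By $\kappa_i^+$-closure, $\mathbb P(e,i+1)$ forces $\operatorname{cf}\kappa>\kappa_i$. The remaining factor $\mathbb P(d)\times\mathbb C_d$ has size $\kappa_i$ and preserves this. As $i$ is arbitrary, $\kappa$ remains regular. ∎

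## 5. The ultrafilters

Let $G$ be generic for $\mathbb P(e)$. For each $i<\Delta$, the members of $G$ with a cut at $i$ determine a system $d_i\in S_i$, of height $\rho_i$, and a $V$-generic filter
$$G_i\times g_i\subseteq\mathbb P(d_i)\times\mathbb C_{d_i}.$$
For a sunflower $z\in V$ in $\mathbb C_{d_i}$, put
$$Y(z)=\{\alpha\in\operatorname{dom}z:z(\alpha)\in g_i\}.$$
For $p\in G$ and $i$ uncut in $p$, put $Y_i^p=Y(H_i^p(d_i))$.

Each $Y_i^p$ is unbounded in $\kappa_i$. Indeed, the root of $z=H_i^p(d_i)$ lies in $g_i$ by Lemma 2(b). Every extension of the root is compatible with $z(\alpha)$ for all large $\alpha\in\operatorname{dom}z$, so unboundedness follows by genericity.

Also, $Y_i^q\subseteq Y_i^p$ whenever $q\le p$ are in $G$ and $i$ is uncut in $q$, because renaming does not change $H_i$.

**Lemma 8.** *For every $X\subseteq\kappa$ in $V[G]$ there is $p\in G$ such that, for every $i$ uncut in $p$, the set $Y_i^p$ is contained in $X$ or disjoint from $X$.*

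*Proof.* Fix a name $\dot X$. Given a condition $p$ and an uncut level $i$, we find $q\le_i p$ which forces that $Y_i^q$ is contained in or disjoint from $\dot X$. A fusion and a density argument then finish the proof.

For $\mu\in A_i^p$, let $O_\mu$ be the set of pairs $(z,y)$ such that $(x_\mu^p,\operatorname{root}(z),y)$ forces $Y(z)$ to be contained in or disjoint from $\dot X$. This set is open. By Lemmas 4 and 2(b), it suffices to show that it is dense.

Let $d=d_\mu$, and let $(z,y)$ be given. Apply Corollary 7(b) to $(x_\mu^p,\operatorname{root}(z),y)$ to obtain $y'$ and $\sigma$. The poset $\mathbb C_d$ is $\rho_d^+$-closed and $|\mathbb P(d)|\le\rho_d$. So for each $\alpha\in\operatorname{dom}z$, by going through $\mathbb P(d)$, we find $z'(\alpha)\le z(\alpha)$ such that the union of the two sets
$$D_\alpha^+=\{x:(x,z'(\alpha))\Vdash\alpha\in\sigma\},\qquad D_\alpha^-=\{x:(x,z'(\alpha))\Vdash\alpha\notin\sigma\}$$
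is dense in $\mathbb P(d)$.

Since $2^{\rho_d}<\kappa_i$, we can shrink the domain of $z'$ to a set in $U_i$ on which these two sets have constant values $D^+$ and $D^-$. By (Z3) we may also assume that $z'$ is a sunflower.

Consider any generic filter containing $(x_\mu^p,\operatorname{root}(z'),y')$. Its factor on $\mathbb P(d)$ meets $D^+$ or $D^-$. In the first case $Y(z')\subseteq X$, and in the second $Y(z')\cap X=\emptyset$. Thus $(z',y')\in O_\mu$. ∎

## 6. Proof of the Theorem

Cardinals are computed in $V[G]$ unless stated otherwise. By Corollary 7(a), there are no new reals.

**Step 1: the interval $[\rho_i,\kappa_i]$.** Let $i<\Delta$. The Lévy collapse $g_i$ adds no $\rho_i$-sequences of ordinals, and in $V[g_i]$ we have
$$\rho_i^{<\rho_i}=\rho_i,\qquad 2^{\rho_i}=\rho_i^+,\qquad 2^{\rho_i^+}=\rho_i^{++}=\kappa_i.\tag{2}$$
In that model, $\mathbb P(d_i)$ is still $\rho_i$-c.c. and of size at most $\rho_i$. Counting nice names shows that (2) holds in $V[g_i][G_i]$. By Corollary 7(b), $V[G]$ has the same subsets of $\kappa_i$, so (2) holds in $V[G]$. Hence each $\lambda_i$ is a cardinal, each $\kappa_i$ is regular, and $\lambda_\delta$ is a strong limit for every limit $\delta\le\Delta$.

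In case (II), put $\rho_\Delta=\rho$. This cardinal is $\Delta$-good in $V$, so Lemma 3 applies to $\mathbb P(e)$ itself, and the first equation of (2) holds for $i=\Delta$ too. In Steps 2 and 3, indices range below $\Delta$ in case (I), and up to and including $\Delta$ in case (II). Put
$$\theta_i=(2^{\lambda_i})^V<\rho_i.$$

**Step 2: $\mathfrak u_{\lambda_\delta}\le|\theta_\delta|$ for limit $\delta$.** Let $\lambda=\lambda_\delta$. Since $\lambda$ is singular, there is a cofinal $I\subseteq\delta$ with $|I|<\lambda$. In $V[G]$, choose an ultrafilter $W$ on $I$ containing all final segments. Consider the sets
$$B(p,Z)=\bigcup_{i\in Z}Y_i^p,$$
where $p\in G$ and $Z\in W$ contains no cut of $p$.

Each of these is a subset of $\lambda$ of size $\lambda$. They form a filter base, because $G$ is directed, the sets $Y_i^p$ decrease as $p$ is extended, and a condition has only finitely many cuts.

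Given $X\subseteq\lambda$, take $p$ from Lemma 8. One of the two alternatives there holds for all $i$ in some $Z\in W$. Then $B(p,Z)$ is contained in $X$ or disjoint from $X$. So these sets form a base of a uniform ultrafilter on $\lambda$.

The set $B(p,Z)$ depends only on $Z$ and the sequence $\langle H_i^p:i<\delta,\ i\text{ uncut}\rangle$. This sequence lies in $V$ and has hereditary size at most $\lambda$ there, so there are at most $|\theta_\delta|$ such sequences. Also $|W|\le2^{|I|}<\lambda$. The base therefore has size at most $|\theta_\delta|$.

**Step 3: the interval $[\lambda_i,\rho_i]$.** If $i$ is zero or a successor, then $2^{\lambda_i}\le|\theta_i|$. For $i=0$ this holds because there are no new reals. For $i=k+1$ it holds because all subsets of $\lambda_i=\kappa_k$ lie in $V[G_k\times g_k]$, an extension by a poset of size $\kappa_k$. Together with Step 2 this gives
$$\lambda_i<2^{\lambda_i}\le|\theta_i|<\rho_i\qquad(i\text{ zero or a successor}),$$
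$$\lambda_i<\mathfrak u_{\lambda_i}\le|\theta_i|<\rho_i\qquad(i\text{ a limit}).$$
On the other hand, $\rho_i\le\lambda_i^{++}$ by Lemma 3(b). So in every case
$$|\theta_i|=\lambda_i^+,\qquad\rho_i=\lambda_i^{++}.$$
By (2), $2^{\lambda_i^+}=\lambda_i^{++}$. If $i$ is zero or a successor, we get $2^{\lambda_i}=\lambda_i^+$. If $i$ is a limit, we get $\mathfrak u_{\lambda_i}=\lambda_i^+$, while Lemma 3(c) gives $2^{\lambda_i}=\lambda_i^{++}$.

**Step 4: conclusion.** The infinite cardinals below $\kappa$ are exactly
$$\lambda_i,\quad\lambda_i^+,\quad\rho_i,\quad\rho_i^+\qquad(i<\Delta).$$
Hence $\kappa=\aleph_\Delta$, and the uncountable limit cardinals below $\kappa$ are exactly the $\lambda_\delta$ for limit $\delta<\Delta$, all of which are singular. In case (I), $\kappa$ is a strong limit by Step 1 and regular by Corollary 7(c), so it is the least inaccessible cardinal. Conclusions 1 and 2 now follow from Steps 1 and 3. ∎

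In case (I), the rank initial segment $V[G]_\kappa$ is therefore a model of ZFC in which GCH holds at every regular cardinal and $\mathfrak u_\lambda=\lambda^+<2^\lambda=\lambda^{++}$ at every singular cardinal.
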